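\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

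\begin{document}

\title{Fourier-Mukai duality on $K3$ surfaces for arbitrary twisted polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20}

\begin{abstract}
Let $X'$ be a 2-dimensional moduli space of twisted stable sheaves of positive rank on a $K3$ surface, taken with respect to a nef and big divisor and a twisting parameter $\alpha$ of arbitrary size. We determine all general twisted polarizations of $X'$ for which the universal family is a family of stable sheaves on $X'$. The answer is a sign condition on $(-2)$-vectors. In particular, Yoshioka's Fourier-Mukai duality holds for every primitive isotropic Mukai vector of positive rank as soon as $|(\alpha^2)| \leq 1/2$. This constant is optimal, and the duality can fail for a fine moduli space of Gieseker stable bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a $K3$ surface and $v_0$ a primitive isotropic Mukai vector of rank $r>0$. A compact moduli space $X'$ of stable sheaves with Mukai vector $v_0$ is again a $K3$ surface \cite{Mu1}, and the universal family $\E$ on $X' \times X$ gives an equivalence of derived categories. The {\it Fourier-Mukai duality} asserts that the restrictions $\E_x$ of $\E$ to $X' \times \{x\}$ are stable sheaves, so that $\E$ also makes $X$ a moduli space of sheaves on $X'$. The first cases are due to Bartocci, Bruzzo and Hern\'andez Ruip\'erez \cite{BBH} and to Mukai \cite{Mu2}. For a general polarization, it was proved by Huybrechts \cite{H}; see also \cite{Y2}.

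If the polarization $H$ is not general, then $X'$ and $\E$ depend on a twisting parameter $\alpha \in H^{\perp}$. Yoshioka \cite{Y3} proved the duality in this setting, allowing $H$ to be nef and big and working with perverse coherent sheaves. His theorem has three hypotheses. The skyscraper sheaves must be stable perverse sheaves for some parameter. A multiple of $v_0$ must be the class of a local projective generator, which forces $r \nmid (c_1(v_0),D)$ for all $(-2)$-classes $D \in H^{\perp}$. Finally, $\alpha$ must be sufficiently small. The last hypothesis is a serious one. For instance, ordinary Gieseker stability corresponds to the projection of $-c_1(v_0)$ to $H^{\perp}$, which need not be small.

The subject was later taken up with Bridgeland's stability conditions by Minamide, Yanagida and Yoshioka \cite{MYY}, by Bayer and Macr\`i \cite{BM}, and by Yoshioka \cite{Y4}, \cite{Y5}. It follows from this theory that the $\E_x$ are always stable for some geometric stability condition on $X'$. This does not make them stable sheaves, and as far as we know the duality for an arbitrary $\alpha$ has not been decided.

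In this paper, we decide it, with none of the three hypotheses. We also allow a Brauer class on $X$. Let $\Delta$ be the set of $(-2)$-vectors whose rank is non-negative both on $X$ and on $X'$. A general twisted polarization $\eta$ of $X$ attaches a sign to each $u \in \Delta$, by comparing the Hilbert polynomial of $u$ with that of $v_0$. A general twisted polarization $\eta'$ of $X'$ attaches a second sign. Our main result (Theorem \ref{thm:main}) says that all $\E_x$ are $\eta'$-stable if and only if $\eta'$ defines an ample class on $X$ and the two signs are compatible. For a vector of positive rank on both surfaces, compatibility means equality. The existence of such an $\eta'$ is then equivalent to the solvability of a finite system of linear inequalities (Corollary \ref{cor:system}).

This system is solvable for all $X$, $H$ and $v_0$ if $|(\alpha^2)| \leq 1/2$ (Corollary \ref{cor:half}). In this range we also show that $\E$ is generically a family of $\mu$-stable bundles on $X$ if and only if it is so on $X'$, and we characterize this case numerically (Theorem \ref{thm:mu}). These two statements contain the two parts of the duality theorem of \cite{Y3}.

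On the other hand, the duality for all $\alpha$ is false. The constant $1/2$ cannot be increased, even for ample divisors on surfaces of Picard number 2 (Proposition \ref{prop:sharp}). There is also a fine moduli space of Gieseker stable bundles for which every $\E_x$ is unstable with respect to every twisted polarization (Proposition \ref{prop:Gieseker}). Hence the question of Reede and Zhang \cite{RZ}, whether a universal family is also a family of stable sheaves on the moduli space, has a negative answer already for two $K3$ surfaces.

In section \ref{sect:stab}, we fix the notion of stability and recall results of Bridgeland and of Bayer and Macr\`i. We then prove our main tool: the boundary of a rectangle of central charges lifts to a closed loop of stability conditions only if no $(-2)$-vector vanishes inside the rectangle (Proposition \ref{prop:rectangle}). This would follow from the simple connectedness conjectured in \cite{Br2}, but our proof is direct.

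In section \ref{sect:duality}, we construct a rectangle which has the large volume limits of $X$ and $X'$ at opposite corners, and deduce the criterion. The idea of comparing the two limits in one space of stability conditions comes from \cite{MYY} and \cite{Y4}; see also \cite{Ha}. The sign condition was suggested by the Mikado braids of \cite{DG}. Section \ref{sect:examples} contains the counterexamples.

\medskip
{\bf Notation.}
\begin{enumerate}
\item
A $K3$ surface is a complex projective $K3$ surface $X$ with a fixed Brauer class, possibly trivial. Sheaves are coherent sheaves twisted by this class, and ${\bf D}(X)$ is their bounded derived category. Divisors are ordinary divisors.
\item
$N(X)$ is the algebraic Mukai lattice, with $\langle v(E),v(F) \rangle=-\chi(E,F)$. It is even, of signature $(2,\rho(X))$, and $\varrho_X:=v(\C_x)$ is primitive. A {\it root} is a vector $u \in N(X)$ with $\langle u^2 \rangle=-2$. A simple sheaf or a Bridgeland stable object $E$ satisfies $\langle v(E)^2 \rangle \geq -2$.
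\item
We fix a primitive isotropic $v_0 \in N(X)$ of rank $r>0$. For $u \in N(X)_\R$, we set
\begin{equation*}
a(u):=\rk u,\quad D(u):=\frac{c_1(v_0^{\vee} \otimes u)}{r} \in \NS(X)_\R,\quad b(u):=-\langle v_0,u \rangle.
\end{equation*}
In the untwisted case, $D(u)=c_1(u)-(\rk u/r)c_1(v_0)$. These are coordinates on $N(X)_\R$, in which $v_0=(r,0,0)$, $\varrho_X=(0,0,r)$ and
\begin{equation}\label{eq:form}
\langle u^2 \rangle=(D(u)^2)-\frac{2}{r}a(u)b(u).
\end{equation}
We write $a(E)$ for $a(v(E))$, and so on. For $\alpha \in \NS(X)_\R$, we set
$$
a_\alpha:=a-(\alpha,D),\qquad b_\alpha:=b-(\alpha,D).
$$
\item
$\Delta$ is the set of roots $u$ with $a(u) \geq 0$ and $b(u) \geq 0$.
\item
If $(D^2) \leq 0$, then $\|D\|:=\sqrt{-(D^2)}$. We order $\R^2$ lexicographically.
\end{enumerate}

\section{Twisted stability and stability conditions.}\label{sect:stab}

\subsection{Twisted stability for a nef and big divisor.}

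\begin{defn}\label{defn:stable}
A {\it twisted polarization} is a pair $\eta=(H,\alpha)$ of a nef and big $\Q$-divisor $H$ and a class $\alpha \in \NS(X)_\R$. We set
\begin{equation}
\chi_\eta(u):=\bigl((H,D(u)),\,b_\alpha(u)\bigr) \in \R^2.
\end{equation}
\begin{enumerate}
\item[(1)]
A sheaf $E$ with $v(E)=v_0$ is {\it $\eta$-stable} (resp. {\it $\eta$-semi-stable}) if $\chi_\eta(F)<0$ (resp. $\chi_\eta(F) \leq 0$) for all subsheaves $F \ne 0,E$.
\item[(2)]
$\eta$ is {\it general} if $\chi_\eta(u) \ne 0$ for all $u \in \Delta$.
\end{enumerate}
\end{defn}

Adding a multiple of $H$ to $\alpha$ does not change the sign of $\chi_\eta$. By \eqref{eq:form} and the Hodge index theorem,
\begin{equation}\label{eq:bound}
0 \leq \|D(u)\|^2=2-\frac{2}{r}a(u)b(u) \leq 2
\quad \text{ for } u \in \Delta \text{ with } (H,D(u))=0.
\end{equation}
Only finitely many $D(u)$ occur here, and $b(u)>0$ if $D(u)=0$. Hence for a fixed $H$, the pair $(H,\alpha)$ is general outside a locally finite union of hyperplanes.

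Let $\pi:X \to Y$ be the contraction defined by $H$, and $\Exc(\pi)$ its exceptional locus. An $\eta$-stable sheaf may have torsion along $\Exc(\pi)$. We use the term {\it $\mu$-stable} only for torsion free sheaves, the slope being taken with respect to $H$. A $\mu$-stable sheaf is simple, since its non-zero endomorphisms are injective.

\begin{rem}\label{rem:perverse}
Let $G$ have positive rank and $D(G)/\rk G=\alpha/r$. If $v(E)=v_0$, then
$$
\chi(G,F(nH))-\frac{\rk F}{r}\chi(G,E(nH))=\frac{\rk G}{r}\bigl(nr(H,D(F))+b_\alpha(F)\bigr).
$$
Thus for an ample $H$, we have defined the usual $G$-twisted stability.

For a nef and big $H$, assume that $G$ is a local projective generator of a category $\mathcal{C}$ of perverse coherent sheaves, as in \cite{Y3}. Then $\mathcal{C}$ is the tilting of $\Coh(X)$ by a torsion pair $(T,S)$, and $\chi_\eta(K)<0$ for $0 \ne K \in S$. Hence an $\eta$-stable sheaf $E$ lies in $T$. A subobject of $E$ in $\mathcal{C}$ is an extension of a subsheaf of $E$ by a sheaf in $S$, so $E$ is $G$-twisted stable in $\mathcal{C}$. Conversely, a $G$-twisted stable object $E \in \mathcal{C}$ is a sheaf. The $T$-part $F_T$ of a subsheaf $F$ is a subobject of $E$, and $\chi_\eta(F)<\chi_\eta(F_T)$ unless $F=F_T$. Therefore Definition \ref{defn:stable} agrees with the $(v_0+\alpha)$-twisted stability of \cite{Y3} whenever the latter is defined.
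\end{rem}

The next lemma shows that we lose nothing by considering general twisted polarizations.

\begin{lem}\label{lem:open}
The members of a bounded family of $(H,\alpha)$-stable sheaves are $(H,\alpha_1)$-stable for all $\alpha_1$ in a neighborhood of $\alpha$.
\end{lem}

\begin{proof}
Only subsheaves $F$ with $(H,D(F))=0$ matter. The torsion subsheaves of the members form a bounded family and have $H$-degree 0. Hence on the torsion part of $F$, the class $D$ takes finitely many values and $b$ is bounded above. The torsion free part of $F$ is a successive extension of at most $r$ $\mu$-stable sheaves $F_i$ with $(H,D(F_i))=0$. By $\langle v(F_i)^2 \rangle \geq -2$ and $1 \leq a(F_i) \leq r$, we have $b(F_i) \leq r-\|D(F_i)\|^2/2$. Thus $b(F) \leq C-c\|D(F)\|^2$, with constants $C,c>0$ depending only on the family. It follows that only finitely many vectors $v(F)$ satisfy $b_{\alpha_1}(F) \geq 0$ for some $\alpha_1$ in a given bounded neighborhood of $\alpha$. Since $b_\alpha<0$ on non-zero proper subsheaves, it is sufficient to shrink the neighborhood.
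\end{proof}

\subsection{Known results on stability conditions.}

Let $\mathfrak{P}$ be the set of linear maps $Z:N(X)_\R \to \C$ with negative definite kernel. Let $\mathfrak{P}_0 \subset \mathfrak{P}$ be the open subset where the kernel contains no root. We denote by $\Stab(X)$ the space of locally finite numerical stability conditions $\sigma=(Z,\PP)$ with $Z \in \mathfrak{P}_0$. We call $\sigma$ {\it geometric} if all $\C_x$ are stable of the same phase. The geometric stability conditions lie in one connected component $\Stab^{\dagger}(X)$.

For $Z \in \mathfrak{P}$, the linear form $\ell_Z:=-\Imm(Z/Z(\varrho_X))$ vanishes on $\varrho_X$. Hence $\ell_Z=(\omega_Z,D)+ca$ with $\omega_Z \in \NS(X)_\R$ and $c \in \R$. If $\omega_Z$ is ample, let $\mathfrak{A}(\ell_Z)$ be the usual tilting of $\Coh(X)$. Its objects are the complexes $E$ with cohomology in degrees $-1,0$ such that $H^{-1}(E)$ is torsion free, $\ell_Z \leq 0$ on the subsheaves of $H^{-1}(E)$, and $\ell_Z>0$ on the non-zero torsion free quotients of $H^0(E)$.

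We shall use the following facts. For (S1)--(S3), see \cite[sect. 8]{Br1} and \cite[Lem. 8.2, Prop. 8.3, 9.4, 10.3, 11.2]{Br2}. Their twisted versions are in \cite[sect. 3.1]{HMS} and \cite[sect. 6]{BM}. For (S4), see \cite[Thm. 6.8, Lem. 7.2]{BM}.

\begin{enumerate}
\item[(S1)]
Let $K \subset \mathfrak{P}$ be compact and $C>0$. Only finitely many $u \in N(X)$ satisfy $\langle u^2 \rangle \geq -2$ and $|Z(u)| \leq C$ for some $Z \in K$.
\item[(S2)]
$\Stab(X) \to \mathfrak{P}_0$ is a covering of a union of connected components. The mass and the extreme phases of an object depend continuously on $\sigma$. The stability of an object with a primitive Mukai vector is an open condition.
\item[(S3)]
Let $(Z,\PP)$ be geometric, with $\C_x$ of phase $\phi$. Then $\omega_Z$ is ample and $\PP((\phi-1,\phi])=\mathfrak{A}(\ell_Z)$. In particular $(Z,\phi)$ determines $\PP$. Conversely, assume that $Z \in \mathfrak{P}$, that $\omega_Z$ is ample, and that $Z(u) \notin \R_{\geq 0}Z(\varrho_X)$ for all roots $u$ of positive rank. Then for each phase $\phi$ of $Z(\varrho_X)$, there is such a geometric stability condition, and it depends continuously on $(Z,\phi)$.
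\item[(S4)]
Let $\sigma \in \Stab^{\dagger}(X)$. Every root is the Mukai vector of a $\sigma$-semi-stable object. Assume that all $\sigma$-semi-stable objects with Mukai vector $v_0$ are stable. Then those of a given phase of $Z(v_0)$ have a moduli space $X'$ which is a $K3$ surface. For a suitable Brauer class on $X'$, there is a universal family, and it is the kernel of an equivalence.
\end{enumerate}

\subsection{Rectangles of central charges.}

The following lemma is well-known. The argument is that of \cite[Lem. 6.4]{Br1}.

\begin{lem}\label{lem:heart}
Along a path in $\Stab(X)$ on which $\Imm Z$ is constant, the categories $\PP((0,1])$ and $\PP(1)$ are constant. If $\Ree Z$ is constant instead, then $\PP((-\frac12,\frac12])$ is constant.
\end{lem}

\begin{proof}
Let $\sigma,\tau$ have the same $\Imm Z$ and slicings at distance less than $1/4$. Let $E \in \PP_\sigma((0,1])$, and take the triangle $F \to E \to Q$ with $F \in \PP_\tau(>1)$ and $Q \in \PP_\tau(\leq 1)$. The $\tau$-phases of $F$ lie in $(1,\frac54)$. Since $F$ is an extension of $E$ by $Q[-1]$, its $\sigma$-phases lie in $(\frac34,1]$. Comparing the signs of $\Imm Z(F)$, we get $F=0$. If we cut at $0$ instead of $1$, then $Q$ has $\tau$-phases in $(-\frac14,0]$ and $\sigma$-phases in $(0,\frac14)$, so that $Q=0$. Hence the hearts agree. The category $\PP(1)$ consists of the objects of the heart with $\Imm Z=0$. The last claim follows by a rotation.
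\end{proof}

\begin{prop}\label{prop:rectangle}
Let $\theta_0,\theta_1,\lambda_0,\lambda_1$ be real linear forms on $N(X)$. For $(t,p) \in [0,1]^2$, we set
$$
\theta_t:=(1-t)\theta_0+t\theta_1,\quad \lambda_p:=(1-p)\lambda_0+p\lambda_1,\quad Z_{t,p}:=\theta_t+\sqrt{-1}\lambda_p.
$$
Assume that $Z_{t,p} \in \mathfrak{P}$ on the square and $Z_{t,p} \in \mathfrak{P}_0$ on its boundary. Then a lift of the boundary to $\Stab^{\dagger}(X)$ is closed if and only if no root is killed by any $Z_{t,p}$.
\end{prop}

\begin{proof}
The ``if'' part follows from (S2). Assume that the lift is closed and that some root is killed. Since no root is killed on the boundary, a root $u$ is killed if and only if $\theta_0(u)\theta_1(u)<0$ and $\lambda_0(u)\lambda_1(u)<0$. Hence all our assumptions persist under a small perturbation of $\lambda_0,\lambda_1$. We may therefore assume that $\lambda_0(w)\lambda_1(w') \ne \lambda_0(w')\lambda_1(w)$ for all linearly independent $w,w' \in N(X)$. Then $\ker \lambda_p \cap N(X)$ has rank at most 1 for every $p$.

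By (S1), only finitely many roots are killed. Let $p_0 \in (0,1)$ be the smallest $p$ at which this happens, and let $u$ be a root killed there. Thus $\ker \lambda_{p_0} \cap N(X)=\Z u$. We choose the sign of $u$ so that
\begin{equation}\label{eq:sign}
\lambda_p(u)>0 \text{ for } p<p_0,\qquad \lambda_1(u)<0.
\end{equation}
The lift $\sigma_{t,p}=(Z_{t,p},\PP_{t,p})$ of the boundary extends over $[0,1] \times [0,p_0)$. By Lemma \ref{lem:heart},
$$
\mathfrak{A}_p:=\PP_{0,p}((0,1])=\PP_{1,p}((0,1]) \quad \text{ for $p<p_0$ and for $p=1$}.
$$

By (S4), there is a $\sigma_{0,p_0}$-semi-stable object $M$ of phase 0 or 1 with $v(M)=u$. The classes of its stable factors are positive multiples of $u$, so $M$ is stable. Let $p<p_0$ be close to $p_0$. Then $M$ is $\sigma_{0,p}$-stable and $M \in \mathfrak{A}_p$.

We claim that $M$ is also $\sigma_{1,p}$-stable. The $\sigma_{1,p}$-mass of $M$ is bounded for $p \in [0,1]$. By (S1), the classes $w$ of its $\sigma_{1,p}$-stable factors lie in a finite set independent of $p$. Since $M \in \mathfrak{A}_p$, they satisfy $0 \leq \lambda_p(w) \leq \lambda_p(u)$. For $p$ close to $p_0$, this forces $\lambda_{p_0}(w)=0$. Hence each $w$ is a positive integral multiple of $u$, and there is only one factor.

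Since $\theta_0(u)\theta_1(u)<0$, we can write $\{i,j\}=\{0,1\}$ so that $M \in \PP_{i,p}((0,\frac12))$ and $M \in \PP_{j,p}((\frac12,1))$. The real part of the central charge is constant on each of the edges $t=0$ and $t=1$. By Lemma \ref{lem:heart},
$$
M \in \PP_{i,1}((-\tfrac12,\tfrac12]) \cap \PP_{j,1}((\tfrac12,\tfrac32]) \subset \PP_{i,1}(\leq 1) \cap \PP_{j,1}(>0)=\mathfrak{A}_1.
$$
Hence $\lambda_1(u) \geq 0$, which contradicts \eqref{eq:sign}.
\end{proof}

\section{Fourier-Mukai duality.}\label{sect:duality}

\subsection{A family of central charges.}\label{subsect:family}

Let $H_0,H_1$ be nef and big, and let $\alpha,\beta \in \NS(X)_\R$. We set $H_p:=(1-p)H_0+pH_1$. For parameters $s,\epsilon$, we define the rectangle $Z_{t,p}=\theta_t+\sqrt{-1}\lambda_p$ by
\begin{equation}\label{eq:rectangle}
\begin{split}
\theta_t:=&\;a_\beta-b_\alpha+s\bigl((1-t)a-tb\bigr),\\
\lambda_p:=&\;(H_p,D)+\epsilon\bigl((1-p)b_\alpha+p\,a_\beta\bigr).
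\end{split}
\end{equation}
We choose $g>0$ such that $|(\alpha-\beta,D)| \leq g\|D\|$ for all $D \in \bigcup_p H_p^{\perp}$, and we always assume that $s \geq r+g^2$. We say that $\epsilon$ is {\it small} if $0<\epsilon<\epsilon(s)$ for a suitable bound $\epsilon(s)$. In all statements below, this bound can be taken uniformly for $s$ in a compact interval.

\begin{lem}\label{lem:numerical}
\begin{enumerate}
\item[(1)]
Let $u$ be a root such that $a(u)>0>b(u)$ and $(H_p,D(u))=0$ for some $p$. Then $\theta_t(u)>0$ for all $t$.
\item[(2)]
$Z_{t,p} \in \mathfrak{P}$ if $\epsilon$ is zero or small.
\item[(3)]
Assume that $-\beta$ is ample and $\epsilon$ is small. Then the edge $Z_{0,p}$ lifts to a path of geometric stability conditions $\sigma_{0,p}$ for which $\C_x$ has phase in $(\frac12,1]$. This phase is 1 exactly for $p=1$. The form $\ell_{Z_{0,p}}$ is a positive multiple of
$$
(H_p,D)+\epsilon\bigl(a_\beta+(1-p)sa\bigr).
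$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $\theta_t=Aa-Bb+(\alpha-\beta,D)$ with $A=1+s(1-t)$ and $B=1+st$. Note that $AB>s>g^2$.

(1) By \eqref{eq:form}, $\|D\|^2=2+2|ab|/r \leq 4|ab|$. Hence $Aa-Bb \geq 2\sqrt{AB|ab|}>g\|D\|$.

(2) Since $\mathfrak{P}$ is open, we may assume that $\epsilon=0$. Let $k=(a,D,b) \ne 0$ be in the kernel, so that $D \in H_p^{\perp}$. If $ab \geq 0$, then $\langle k^2 \rangle \leq 0$. Equality would give $D=0$, $ab=0$ and $Aa=Bb$, that is, $k=0$. If $ab<0$, then $4AB|ab| \leq (Aa-Bb)^2 \leq g^2\|D\|^2$. Hence $4|ab|<\|D\|^2$ and $\langle k^2 \rangle<0$.

(3) We have $Z_{0,p}(\varrho_X)=r(-1+\sqrt{-1}\epsilon(1-p))$. Hence $\ell_{Z_{0,p}}$ is a positive multiple of $\lambda_p+\epsilon(1-p)\theta_0$, which is the stated form. The class $H_p-\epsilon\beta$ is ample.

For $\epsilon=0$, we have $b=(1+s)a+(\alpha-\beta,D)$ on $\ker Z_{0,p}$. On this kernel,
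$$
q(k):=\langle k^2 \rangle+2a(k)^2=-\|D\|^2-\frac{2}{r}a\,(\alpha-\beta,D)-\frac{2(1+s-r)}{r}a^2,
$$
which is negative definite because $s \geq r+g^2$. Hence $q$ is also negative definite on $\ker Z_{0,p}$ for a small $\epsilon$. Suppose that a root $u$ of positive rank satisfies $Z_{0,p}(u)=cZ_{0,p}(\varrho_X)$ with $c \geq 0$. Then $k:=u-c\varrho_X$ is a non-zero element of the kernel with $q(k)=-2+2c\,a(u)+2a(u)^2 \geq 0$, a contradiction. So (S3) applies.
\end{proof}

\subsection{The moduli space and its polarization.}

Let $\eta=(H,\alpha)$ be a general twisted polarization. We take any $\beta$ with $-\beta$ ample, set $H_0=H$, and consider $\sigma:=\sigma_{0,0}=(Z,\PP)$ for a small $\epsilon$. It does not depend on $H_1$. The following is a form of the large volume limit (cf. \cite[sect. 14]{Br2}, \cite{MYY}) adapted to our parameters.

\begin{prop}\label{prop:moduli}
For an object $E$ with $v(E)=v_0$, the following are equivalent.
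\begin{enumerate}
\item[(a)] $E \in \PP(0)$.
\item[(b)] $E$ is $\sigma$-stable of phase 0.
\item[(c)] $E$ is an $\eta$-stable sheaf.
\item[(d)] $E$ is an $\eta$-semi-stable sheaf.
\end{enumerate}
These objects are parametrized by a $K3$ surface $M_\eta(v_0)$.
\end{prop}

\begin{proof}
We write $d:=(H,D)$.

(a) $\Rightarrow$ (b). Assume that $E$ is not stable. The classes $u$ of its stable factors satisfy $\lambda_0(u)=0$ and $0<\theta_0(u)<\theta_0(v_0)$. By (S1) and Lemma \ref{lem:numerical} (2), they lie in a finite set independent of $\epsilon$. Since $\epsilon$ is small, we get $\chi_\eta(u)=0$. As $b(v_0)=0$, one of these classes has $b(u) \geq 0$.

Suppose that $\langle u^2 \rangle \geq 0$. The space $\ker d$ has signature $(1,\rho(X))$, and $\theta_0$ has a negative definite kernel on it. Since $\theta_0$ is positive on $u$ and $v_0$, these vectors lie in the closure of the same positive cone. Then $\langle u,v_0 \rangle=-b(u) \leq 0$ implies $u \in \R v_0$, which contradicts the primitivity of $v_0$. Thus $u$ is a root. Since $\eta$ is general, $\pm u \notin \Delta$, so $a(u)<0<b(u)$. Lemma \ref{lem:numerical} (1) now gives $\theta_0(u)<0$, a contradiction.

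Semi-stability is closed and stability is open. It follows that the objects satisfying (a) do not depend on $s$ or on the small $\epsilon$.

(b) $\Rightarrow$ (c). Let $\phi<1$ be the phase of $\C_x$. Then $E \in \PP((\phi-1,\phi])=\mathfrak{A}(\ell)$, where $\ell=d+\epsilon(a_\beta+sa)$. Letting $\epsilon \to 0$, we get $d(H^{-1}(E)) \leq 0 \leq d(H^0(E))$. Both are zero, since $d(E)=0$. Hence $(a_\beta+sa)(H^{-1}(E)) \leq 0$ for all large $s$, and the torsion free sheaf $H^{-1}(E)$ vanishes. Thus $E$ is a sheaf. Its quotients have $\ell \geq 0$ for all small $\epsilon$, so its subsheaves have $d \leq 0$.

Let $F \ne 0,E$ be a subsheaf with $d(F)=0$. The quotients of $F$ have $d \geq 0$, and their slopes with respect to the ample class $-\beta$ are bounded below. Hence $F \in \mathfrak{A}(\ell)$ for a large $s$. Then $E/F$ is a proper quotient of the stable object $E$ in $\mathfrak{A}(\ell)$, so that
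\begin{equation}\label{eq:quotient}
E/F \in \PP((0,1)) \quad \text{ for a large $s$ and a small $\epsilon$}.
\end{equation}
In particular $\epsilon b_\alpha(F)=-\lambda_0(E/F)<0$. Thus (c) holds, and (c) $\Rightarrow$ (d) is trivial.

(d) $\Rightarrow$ (a). We use Mukai's argument \cite{Mu1}. By (S4), the objects $E'$ satisfying (b) form a $K3$ surface, and the universal family gives an equivalence. Hence $\Ext^*(E,E') \ne 0$ for one of them. Since $\chi(E,E')=0$, there is a non-zero map $E \to E'$ or $E' \to E$. As $E'$ is $\eta$-stable, the first is surjective and the second is injective. Since $v(E)=v(E')$, we get $E \cong E'$.
\end{proof}

We set $X':=M_\eta(v_0)$. Let $\E$ be the universal family on $X' \times X$. We denote its derived restrictions to $\{x'\} \times X$ and $X' \times \{x\}$ by $\E_{x'}$ and $\E_x$. The contravariant functors
\begin{equation}
\Psi(E):={\bf R}\Hom_{p_{X'}}(p_X^*E,\E)[2],\qquad
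\widehat{\Psi}(F):={\bf R}\Hom_{p_X}(p_{X'}^*F,\E)[2]
\end{equation}
between ${\bf D}(X)$ and ${\bf D}(X')$ are inverse to each other. They satisfy $\Psi(\E_{x'})=\C_{x'}$ and $\Psi(\C_x)=\E_x$. Hence $\Psi$ induces an isometry $N(X) \to N(X')$ which sends $v_0$ to $\varrho_{X'}$ and $\varrho_X$ to $v_0':=v(\E_x)$. The vector $v_0'$ is primitive and isotropic of rank $r$, and we use it to define the coordinates on $N(X')$. In these coordinates,
$$
\Psi(a,D,b)=(b,\widehat{D},a),
$$
where $D \mapsto \widehat{D}$ is an isometry $\NS(X)_\Q \to \NS(X')_\Q$. This is the map $D \mapsto \widehat{D}$ of \cite{Y3}.

From now on, we identify $N(X')$ with $N(X)$ and $\NS(X')_\R$ with $\NS(X)_\R$, and we usually omit the hats. Passing from $X$ to $X'$ then interchanges $a$ and $b$, and keeps $D$ and $\Delta$. Thus $b$ is the rank on $X'$, and for a twisted polarization $\eta'=(H',\beta)$ of $X'$ we have
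\begin{equation}
\chi_{\eta'}(u)=\bigl((H',D(u)),\,a_\beta(u)\bigr).
\end{equation}
We also have a homeomorphism $\Psi_*:\Stab(X) \to \Stab(X')$, given by
$$
\Psi_*(Z,\PP)=(-\overline{Z},\PP'),\qquad \PP'(\phi):=\Psi(\PP(1-\phi)).
$$

\begin{lem}\label{lem:ample}
$H-\epsilon\alpha$ is ample on $X'$ for $0<\epsilon \ll 1$. In particular, $H$ is nef and big on $X'$.
\end{lem}

\begin{proof}
All $\C_{x'}$ are $\Psi_*\sigma$-stable of phase 1, and the imaginary part of the central charge is $\lambda_0=(H-\epsilon\alpha,D)+\epsilon b$. So the claim follows from (S3).
\end{proof}

\subsection{A criterion for the duality.}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $v_0$ be a primitive isotropic Mukai vector of positive rank on a $K3$ surface $X$. Let $\eta=(H,\alpha)$ be a general twisted polarization of $X$, and $\eta'=(H',\beta)$ a general twisted polarization of $X'=M_\eta(v_0)$. Then $\E_x$ is an $\eta'$-stable sheaf for all $x \in X$ if and only if the following two conditions hold.
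\begin{enumerate}
\item[(i)]
$H'-\epsilon\beta$ is ample on $X$ for $0<\epsilon \ll 1$.
\item[(ii)]
For every $u \in \Delta$,
\begin{equation*}
\begin{split}
a(u)>0 \text{ and } \chi_\eta(u)>0 \;&\Longrightarrow\; \chi_{\eta'}(u)>0,\\
b(u)>0 \text{ and } \chi_{\eta'}(u)>0 \;&\Longrightarrow\; \chi_{\eta}(u)>0.
\end{split}
\end{equation*}
\end{enumerate}
In this case, $x \mapsto \E_x$ is an isomorphism $X \to M_{\eta'}(v_0')$, under which $\widehat{(\widehat{D})}=D$ for all $D$.
\end{thm}

We first note that (i) is necessary. Indeed, let all $\E_x$ be $\eta'$-stable. Proposition \ref{prop:moduli} for $X'$ gives a stability condition $\sigma'$ for which they are stable of phase 0. Then $\Psi_*^{-1}\sigma'$ is geometric, with $\C_x$ of phase 1 and with imaginary part $(H'-\epsilon\beta,D)+\epsilon a$. Hence (i) follows from (S3).

So we assume (i) for the rest of the proof. By (i) and Lemma \ref{lem:ample}, both $H$ and $H'$ are nef and big on both surfaces. Replacing $\alpha$ by $\alpha-nH$ and $\beta$ by $\beta-nH'$ with $n \gg 0$, we may assume that
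\begin{equation}\label{eq:normalize}
\text{$-\beta$ is ample on $X$ and $-\alpha$ is ample on $X'$.}
\end{equation}
We consider the rectangle \eqref{eq:rectangle} with $H_0=H$ and $H_1=H'$. It is symmetric in the two surfaces. More precisely, let $Z'_{t,p}$ be the rectangle on $X'$ defined by the data $(H',H,\beta,\alpha)$ in place of $(H,H',\alpha,\beta)$. Then
\begin{equation}\label{eq:symmetry}
-\overline{Z_{t,p}}=Z'_{1-t,1-p}.
\end{equation}

We call a root $u$ {\it bad} if $\chi_{\eta'}(u)<0<\chi_\eta(u)$ and
$$
\text{either } a(u)>0,\ b(u) \geq 0, \quad \text{ or } a(u) \leq 0,\ b(u)<0.
$$
In the first case $u$ violates the first implication of (ii), and in the second case $-u$ violates the second. Since $\eta$ and $\eta'$ are general, (ii) holds if and only if there is no bad root.

\begin{lem}\label{lem:bad}
\begin{enumerate}
\item[(1)]
Let $\epsilon$ be small. If $Z_{t,p}$ kills a root $u$, then $0<t,p<1$, and $u$ or $-u$ is bad.
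\item[(2)]
A given bad root is killed by some $Z_{t,p}$, if $s$ is large and $\epsilon$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that for a root $u$,
\begin{equation}\label{eq:rank0}
a(u)b(u)=0,\;\; \chi_{\eta'}(u)<0<\chi_\eta(u) \quad \Longrightarrow \quad a_\beta(u)<0<b_\alpha(u).
\end{equation}
If $a(u)=0$, then $D(u)$ is a $(-2)$-class in $\NS(X)$, so $D(u)$ or $-D(u)$ is effective. By \eqref{eq:normalize} and $\chi_{\eta'}(u)<0$, the effective one is $-D(u)$. Hence $a_\beta(u)<0$ and $(H,D(u)) \leq 0$. Then $\chi_\eta(u)>0$ gives $b_\alpha(u)>0$. If $b(u)=0$, we apply the same argument to $-u$ on $X'$.

(1) By (S1), the killed roots lie in a finite set independent of $\epsilon$. Since $\epsilon$ is small, $(H_q,D(u))=0$ for some $q \in [0,1]$, and $\lambda_0(u),\lambda_1(u)$ have the signs of $\chi_\eta(u),\chi_{\eta'}(u)$. Lemma \ref{lem:numerical} (1) gives $a(u)b(u) \geq 0$, so $u$ or $-u$ lies in $\Delta$. Hence $\lambda_0(u)$ and $\lambda_1(u)$ are non-zero, and $0<p<1$. By Lemma \ref{lem:numerical} (3) for $X$ and $X'$, we also have $0<t<1$.

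We choose the sign of $u$ so that $\chi_{\eta'}(u)<0<\chi_\eta(u)$. If $u$ is not bad, then $a(u) \leq 0 \leq b(u)$, and hence $a(u)b(u)=0$. By \eqref{eq:rank0} and \eqref{eq:rectangle}, we get $\theta_t(u)<0$, a contradiction.

(2) Let $u$ be bad. Then $\lambda_1(u)<0<\lambda_0(u)$ for a small $\epsilon$. If $a(u)>0$ and $b(u) \geq 0$, then $\theta_1(u)<0<\theta_0(u)$ for a large $s$, where we use \eqref{eq:rank0} when $b(u)=0$. In the other case, we get $\theta_0(u)<0<\theta_1(u)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:bad}, we can fix $s$ and a small $\epsilon$ such that the boundary of the rectangle lies in $\mathfrak{P}_0$, and such that (ii) holds if and only if no root is killed. Let $\sigma_{0,p} \in \Stab(X)$ and $\sigma'_{0,p} \in \Stab(X')$ be the geometric paths of Lemma \ref{lem:numerical} (3). We lift the boundary, starting from $\sigma_{0,1}$.

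The edge $t=0$ lifts to the path $\sigma_{0,p}$, which takes us to $\sigma_{0,0}$. By Proposition \ref{prop:moduli}, all $\E_{x'}$ are $\sigma_{0,0}$-stable of phase 0.

The edge $p=0$ takes us to a stability condition $\sigma_{1,0}$. By Lemma \ref{lem:heart}, all $\E_{x'}$ remain stable of phase 0. Hence $\Psi_*\sigma_{1,0}$ is geometric on $X'$, with $\C_{x'}$ of phase 1. By \eqref{eq:symmetry} and (S3), it is $\sigma'_{0,1}$.

Therefore the edge $t=1$ lifts to $\Psi_*^{-1}\sigma'_{0,1-p}$, and ends at $\sigma_{1,1}:=\Psi_*^{-1}\sigma'_{0,0}$. By Proposition \ref{prop:moduli} for $X'$, the object $\E_x$ is an $\eta'$-stable sheaf if and only if $\C_x$ is $\sigma_{1,1}$-stable of phase 1.

Finally, the edge $p=1$ takes us to a stability condition $\sigma^*$ with central charge $Z_{0,1}$. The category $\PP(1)$ is constant on this edge. Hence all $\E_x$ are $\eta'$-stable sheaves if and only if all $\C_x$ are $\sigma^*$-stable of phase 1. By (S3), this means that $\sigma^*=\sigma_{0,1}$, that is, the lift is closed. By Proposition \ref{prop:rectangle}, it is equivalent to (ii).

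If all $\E_x$ are $\eta'$-stable sheaves, then $\E$ is flat over $X$ and defines a morphism $X \to M_{\eta'}(v_0')$ of $K3$ surfaces. It is injective because $\Psi$ is fully faithful, so it is an isomorphism. The last assertion follows from $\widehat{\Psi}=\Psi^{-1}$.
\end{proof}

\begin{cor}\label{cor:system}
For a general $\eta=(H,\alpha)$, the following are equivalent.
\begin{enumerate}
\item[(a)]
All $\E_x$ are stable sheaves for some twisted polarization of $X'$.
\item[(b)]
All $\E_x$ are $(\widehat{H},\beta)$-stable sheaves for some $\beta$.
\item[(c)]
The following finite system has a solution $\beta \in H^{\perp}$. Here $C$ runs over the irreducible curves on $X$ with $(H,C)=0$, and $u$ over the elements of $\Delta$ with $(H,D(u))=0$.
\begin{equation}\label{eq:system}
\begin{cases}
(\beta,C)<0,&\\
(\beta,D(u))<a(u) & \text{ if } 0<a(u) \leq r \text{ and } (\alpha,D(u))<b(u),\\
(\beta,D(u))>a(u) & \text{ if } 0<b(u)<(\alpha,D(u)).
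\end{cases}
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
The system is finite by \eqref{eq:bound}. Assume (c). After a perturbation, $(H,\beta)$ is general on $X'$. The first line of \eqref{eq:system} gives (i). Condition (ii) is trivial if $(H,D(u)) \ne 0$. If $(H,D(u))=0$, it is given by the other two lines, except when $a(u)>r$. In that case $b(u)=0$, and the condition for $u$ follows from that for the root $u-v_0$. Thus (b) holds, and (b) implies (a).

Assume that (a) holds for $\eta'=(H',\beta)$. By Lemma \ref{lem:open}, we may assume that $\eta'$ is general, so (i) and (ii) hold. For $n \gg 0$, the number $a_{\beta-nH'}(u)$ has the sign of $\chi_{\eta'}(u)$ for the finitely many $u$ in \eqref{eq:system}. Hence the projection of $\beta-nH'$ to $H^{\perp}$ is a solution.
\end{proof}

\begin{cor}\label{cor:half}
Let $H$ be any nef and big divisor and $v_0$ any primitive isotropic Mukai vector of positive rank. Let $(H,\alpha)$ be general, with $\alpha \in H^{\perp}$ and $|(\alpha^2)| \leq 1/2$. Take $\beta \in H^{\perp}$ such that $|(\beta^2)| \leq 1/2$, $(\beta,C)<0$ for all curves $C \subset \Exc(\pi)$, and $\eta':=(\widehat{H},\widehat{\beta})$ is general. Then all $\E_x$ are $\eta'$-stable sheaves, and $X \cong M_{\eta'}(v_0')$.
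\end{cor}

\begin{proof}
Condition (i) holds by the choice of $\beta$. Let $u \in \Delta$ satisfy $(H,D(u))=0$. By \eqref{eq:bound}, we have $|(\alpha,D(u))| \leq 1$ and $|(\beta,D(u))| \leq 1$. Since $a(u)$ is an integer and $\eta'$ is general, $a(u)>0$ implies $a_\beta(u)>0$. Similarly $b(u)>0$ implies $b_\alpha(u)>0$. Thus (ii) holds.
\end{proof}

\begin{rem}
Such a $\beta$ always exists: take a small general negative multiple of the projection of an ample class to $H^{\perp}$. By Remark \ref{rem:perverse}, Corollary \ref{cor:half} contains the first part of the duality theorem of \cite{Y3}, whose parameter $\beta$ is our $-\beta$. The hypothesis made there on the stability of $\C_x$ is in fact automatic. A non-zero proper subobject of $\C_x$ in $\mathcal{C}$ is a sheaf with non-zero effective first Chern class, so any ample class serves as the parameter.
\end{rem}

\subsection{$\mu$-stability of the universal family.}

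Let $\pi':X' \to Y'$ be the contraction defined by $\widehat{H}$.

\begin{thm}\label{thm:mu}
Let $(H,\alpha)$ be as in Corollary \ref{cor:half}. Then the following are equivalent.
\begin{enumerate}
\item[(a)]
There is no root $u$ with $(H,D(u))=0$, $a(u)>0$ and $b(u)>0$.
\item[(b)]
$\E_{x'}$ is locally free and $\mu$-stable with respect to $H$ for some $x' \in X'$.
\item[(c)]
For all $x' \notin \Exc(\pi')$, $\E_{x'}$ is locally free and $\mu$-stable, and $R^1\pi_*(\E_{x'}^{\vee} \otimes \E_{x'})=0$.
\item[(b$'$)]
$\E_x$ is locally free and $\mu$-stable with respect to $\widehat{H}$ for some $x \in X$.
\item[(c$'$)]
For all $x \notin \Exc(\pi)$, $\E_x$ is locally free and $\mu$-stable, and $R^1\pi'_*(\E_x^{\vee} \otimes \E_x)=0$.
\end{enumerate}
\end{thm}

Under the hypothesis of \cite{Y3} on $v_0$, the vanishing in (c$'$) says that $\E_x$ is a local projective generator. Thus (b) $\Rightarrow$ (c$'$) contains the second part of the duality theorem there. We start with a lemma.

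\begin{lem}\label{lem:0-stable}
Every $\E_{x'}$ is $(H,0)$-semi-stable. It is $(H,0)$-stable if $x' \notin \Exc(\pi')$.
\end{lem}

\begin{proof}
By \eqref{eq:bound}, $(H,\tau\alpha)$ is general for $0<\tau \leq 1$. By Lemma \ref{lem:open} and Proposition \ref{prop:moduli}, the set of $(H,\tau\alpha)$-stable sheaves is locally constant in $\tau$, and hence constant. Letting $\tau \to 0$, we get the first claim.

Let $F$ be a non-zero proper subsheaf of $\E_{x'}$ with $(H,D(F))=b(F)=0$. We set $Q:=\Psi(\E_{x'}/F)$ and apply \eqref{eq:quotient} to $(H,\tau\alpha)$. It shows that the $\Psi_*\sigma$-phases of $Q$ lie in $(0,1)$. By (S3),
$$
Q \in \mathfrak{A}\bigl((H,D)+\epsilon b_{\tau\alpha}\bigr) \subset {\bf D}(X') \quad \text{ for all small } \epsilon.
$$
As in the proof of Proposition \ref{prop:moduli}, $(H,D)$ vanishes on $H^{-1}(Q)$. Hence $b_{\tau\alpha}(H^{-1}(Q)) \leq 0$. Since $b$ is the rank on $X'$, letting $\tau \to 0$ gives $H^{-1}(Q)=0$. Thus $Q$ is a sheaf of rank 0 and $\widehat{H}$-degree 0. It has no 0-dimensional subsheaf, because its phases are less than 1. Hence $Q$ is supported on $\Exc(\pi')$. The quotient map of $\E_{x'}$ gives a non-zero map $Q \to \C_{x'}$, so $x' \in \Exc(\pi')$.
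\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Condition (a) is symmetric in $X$ and $X'$. By Corollary \ref{cor:half}, it is sufficient to prove the equivalence of (a), (b) and (c). Clearly (c) implies (b).

(a) $\Rightarrow$ (c). By (a) and \eqref{eq:form}, a $\mu$-stable sheaf $F$ with $(H,D(F))=0$ has $b(F) \leq 0$. Let $E:=\E_{x'}$ with $x' \notin \Exc(\pi')$. We take a torsion free quotient $Q \ne 0$ of $E$ with $(H,D(Q))=0$ and of minimal rank. Then $Q$ and $Q^{\vee\vee}$ are $\mu$-stable, so $0 \leq b(Q) \leq b(Q^{\vee\vee}) \leq 0$. Hence $Q=Q^{\vee\vee}$, and $E=Q$ by Lemma \ref{lem:0-stable}.

For the vanishing, we use the theorem on formal functions and the Serre duality. It is sufficient to show that $\Hom(E,E(W)/E)=0$ for every effective divisor $W$ supported on $\Exc(\pi)$. The image $I$ of a non-zero map is a proper quotient of $E$, so $b(I)>0$. Its inverse image in $E(W)$ is a $\mu$-stable sheaf with $(H,D)=0$ and $b=b(I)>0$, a contradiction.

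(b) $\Rightarrow$ (a). Let $E=\E_{x'}$ be as in (b), and suppose that $u$ is a root as in (a). For a general ample divisor, there is a stable sheaf $F$ with $v(F)=u$ \cite[Thm. 3.16]{Y1}. The walls for $\mu$-semi-stability are locally finite in the positive cone \cite[sect. 4.C]{HL}. Taking the divisor in a chamber whose closure contains $H$, we may assume that $F$ is $\mu$-semi-stable with respect to $H$. Since $\chi(E,F)=b(u)>0$, there is a non-zero map between $E$ and $F$. Its image has rank $r$ by the $\mu$-stability of $E$, so $a(u) \geq r$. By \eqref{eq:bound}, $u=(r,0,1)=v_0+\varrho_X/r$, and hence $r=1$. But a locally free sheaf of rank 1 has $\chi(E,E)=2$, whereas $\langle v_0^2 \rangle=0$.
\end{proof}

\section{Counterexamples to the duality.}\label{sect:examples}

In this section, the Brauer class of $X$ is trivial, and Mukai vectors are written in the usual form $(\rk,c_1,\chi-\rk)$. By the surjectivity of the period map, every even lattice of signature $(1,1)$ is the N\'eron-Severi lattice of a $K3$ surface. A class of positive square which is orthogonal to no $(-2)$-class may be assumed to be ample, by the action of the Weyl group and $\pm 1$.

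\subsection{Optimality of the constant.}

\begin{prop}\label{prop:sharp}
For every $c>1/2$, there is a $K3$ surface $X$ of Picard number 2, an ample divisor $H$, a vector $v_0$ and a general $\eta=(H,\alpha)$ with $\alpha \in H^{\perp}$ and $|(\alpha^2)|<c$, such that $X'=M_\eta(v_0)$ is a fine moduli space and no twisted polarization of $X'$ makes all $\E_x$ stable sheaves.
\end{prop}

\begin{proof}
Let $m \geq 3$ and $e:=m^2-m-1$. We take $X$ with $\NS(X)=\Z H \oplus \Z L$, where $(H^2)=2$, $(H,L)=0$, $(L^2)=-2e$ and $H$ is ample. We set
$$
v_0:=(m^2,mL,-e),\qquad u_1:=(1,0,1),\qquad u_2:=(m+1,L,2-m).
$$
Then $v_0$ is isotropic, $u_1$ and $u_2$ are roots, and
$$
D(u_1)=D(u_2)=-\frac{L}{m},\qquad a(u_1)=b(u_2)=1,\qquad b(u_1)=a(u_2)=m+1.
$$
Since $\langle v_0,u_2 \rangle=-1$, the vector $v_0$ is primitive and the moduli space is fine.

Let $\alpha:=\frac{km}{2e}L$ for a general $k \in (1,2)$. Then $(\alpha,-L/m)=k$. The system \eqref{eq:system} requires $(\beta,-L/m)<1$ for $u_1$ and $(\beta,-L/m)>m+1$ for $u_2$. Hence the duality fails by Corollary \ref{cor:system}. Finally, $|(\alpha^2)|=k^2m^2/(2e)$ tends to $1/2$ as $k \to 1$ and $m \to \infty$.
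\end{proof}

\subsection{A moduli space of Gieseker stable bundles.}

The failure also occurs for the ordinary Gieseker stability. The following example was found from Corollary \ref{cor:system}, but its verification does not use stability conditions.

\begin{prop}\label{prop:Gieseker}
There is a polarized $K3$ surface $(X,H)$ and an isotropic Mukai vector of rank 9 with the following properties. The moduli space $X'$ of Gieseker semi-stable sheaves is a $K3$ surface, it consists of stable bundles, and it is fine. For every $x \in X$, the bundle $\E_x$ is not semi-stable for any twisted polarization of $X'$.
\end{prop}

\begin{proof}
We take $X$ with $\NS(X)=\Z L \oplus \Z A$, where $(L^2)=0$, $(L,A)=3$ and $(A^2)=-4$. The class $H:=4L+3A$ has $(H^2)=36$ and $H^{\perp}=\Z A$, so we may assume that it is ample. For $k \ne 0$, the line bundle $\OO_X(kA)$ has only $H^1$, of dimension $2k^2-2$. In particular $\OO_X(\pm A)$ has no cohomology.

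Let $X'$ be a copy of $X$, let $p:X' \times X \to X'$ be the projection, and let $I$ be the ideal sheaf of the diagonal. Serre's construction gives a vector bundle
$$
0 \to \OO_{X'}(-A) \boxtimes \OO_X(2A) \to \mathcal{K} \to I \otimes (\OO_{X'} \boxtimes \OO_X(A)) \to 0.
$$
For $y \in X'$, its restriction $K_y$ to $\{y\} \times X$ is an extension of $I_y(A)$ by $\OO_X(2A)$. It has only $H^1$, of dimension 7. Hence $V:=R^1p_*\mathcal{K}$ is locally free, with class $6[\OO_{X'}(-A)]+[\OO_{X'}(A)]$ in $K(X')$. The identity of $V$ defines the universal extension
$$
0 \to \mathcal{K} \to \E \to p^*V \to 0.
$$
Its restriction $E_y$ to $\{y\} \times X$ is an extension of $\OO_X^{\oplus 7}$ by $K_y$, with $H^0(E_y)=0$. The vector $v(E_y)=(9,3A,-2)$ is isotropic.

We claim that $E_y(L)$ is Gieseker stable. Clearly $E_y$ is $\mu$-semi-stable of degree 0. Let $F \ne 0,E_y$ be a saturated subsheaf of degree 0. Then $F$ and $F \cap K_y$ are locally free of degree 0. The image of $F$ in $\OO_X^{\oplus 7}$ has finite colength in a direct summand $\OO_X^{\oplus j}$. If $F \cap K_y=0$, then $F=\OO_X^{\oplus j}$, which contradicts $H^0(E_y)=0$. A line bundle of degree 0 has no non-zero map to $I_y(A)$. Hence $F \cap K_y$ is $\OO_X(2A)$ or $K_y$. We have
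$$
\chi(\OO_X(2A+L))=0,\qquad \chi(K_y(L))=2,\qquad \chi(\OO_X(L))=2.
$$
In both cases $\chi(F(L)) \leq 2(\rk F-1)$. Therefore
$$
\frac{\chi(F(L))}{\rk F} \leq \frac{14}{8}<\frac{16}{9}=\frac{\chi(E_y(L))}{9},
$$
which proves the claim.

The bundle $E_y$ determines $K_y$, since $\Hom(K_y,\OO_X)=0$. It also determines $y$, as the zero of the essentially unique map $\OO_X(2A) \to K_y$. Thus the $E_y(L)$ are pairwise non-isomorphic, and $X'$ is a compact component of the smooth 2-dimensional moduli space of stable sheaves. By \cite[Thm. 6.1.8]{HL}, it is the whole moduli space of semi-stable sheaves. A universal family is $\E \otimes p_X^*\OO_X(L)$, whose restriction to $X' \times \{x\}$ is $\E_x$.

Now $\E_x$ has the subsheaves $F_1:=\OO_{X'}(-A)$ and $F_2:=\mathcal{K}_{|X' \times \{x\}}$, with $F_2/F_1=I_x$ and $\E_x/F_2=V$. We have
$$
v(F_1)=(1,-A,-1),\qquad v(F_2)=(2,-A,-1),\qquad v(\E_x)=(9,-6A,-8).
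$$
Hence $3(v(F_1)+v(F_2))=v(\E_x)+2\varrho_{X'}$. For any twisted polarization $\eta'$ of $X'$, we get $\chi_{\eta'}(F_1)+\chi_{\eta'}(F_2)=(0,6)>0$. Therefore $F_1$ or $F_2$ destabilizes $\E_x$.
\end{proof}

\end{document}
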